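\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathrm{Sp}(2n,\mathbb{R})}

\begin{document}

\title{Deficiency indices of two-term differential operators of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Glazman's theorem, every integer between $n$ and $2n$ is the deficiency index of some real symmetric differential expression of order $2n$. We solve the corresponding problem for the two-term expression $(-1)^ny^{(2n)}+qy$ on the half-line: all these integers occur. We also find the exact growth of the potential which is needed. For a positive non-decreasing function $Q$, the potentials with $|q|\le Q$ give only the index $n$ if $\int^\infty Q^{-(2n-1)/(2n)}$ diverges, and give every index from $n$ to $2n$ if it converges. Furthermore, we prove that the index of an arbitrary real expression with continuous coefficients can be moved to any admissible value by changing the potential alone. The main tool is that every real symplectic matrix is the transfer matrix of a two-term equation. Finally, we show that periodic two-term operators can have spectral bands of every even multiplicity up to $2n$.
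\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the symmetric differential equation of order $2n$
\begin{equation}\label{eq:general}
\sum_{j=0}^n(-1)^j\big(p_jy^{(j)}\big)^{(j)}+qy=\lambda wy\qquad\text{on }[a,b),
\end{equation}
where $n\ge1$, $-\infty<a<b\le\infty$, $\lambda\in\C$, and the coefficients are subject to

\medskip
\noindent{\bf Hypothesis 1}:
\begin{itemize}
\item[(i)] $p_0,\dots,p_n$, $q$ and $w$ are real and continuous on $[a,b)$;
\item[(ii)] $p_n>0$ and $w>0$ on $[a,b)$.
\end{itemize}
The equation is understood in the sense of quasi-derivatives, see Section \ref{sec:ham}. The number of linearly independent solutions in $L^2_w(a,b)$ is the same for all non-real $\lambda$. It is the deficiency index of the minimal operator, and we denote it by $d(q)$. It satisfies
\begin{equation}\label{eq:range}
n\le d(q)\le 2n,
\end{equation}
and a self-adjoint realization requires $d(q)-n$ boundary conditions at the singular endpoint $b$; see \cite{Glazman,Naimark,Weidmann}. The basic special case is the two-term equation
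\begin{equation}\label{eq:two}
(-1)^ny^{(2n)}+qy=\lambda y\qquad\text{on }[0,\infty),
\end{equation}
the higher order analogue of the Schr\"odinger equation. The question we study is {\it which of the values in \eqref{eq:range} occur for \eqref{eq:two}, and how large the potential must be to produce them}.

For $n=1$ the two values are the limit-point and limit-circle cases of Weyl \cite{Weyl}. Glazman \cite{Glazman} proved in 1950 that for general coefficients every value in \eqref{eq:range} occurs, and Orlov \cite{Orlov} gave further examples with coefficients of power type. Later work includes the examples of Kauffman \cite{Kauffman} with positive coefficients and the results of Eastham \cite{Eastham} on the value $2n$. Surveys can be found in \cite{Everitt,KRZ}. The examples of Glazman and Orlov use the freedom in the higher order coefficients, which \eqref{eq:two} does not have.

For \eqref{eq:two}, asymptotic integration \cite{Fedoryuk,Naimark} treats potentials which tend to $-\infty$ in a sufficiently regular way. It gives
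\[
d(q)=n\ \text{ if }\int^\infty|q|^{-\frac{2n-1}{2n}}dx=\infty,\qquad
d(q)=n+1\ \text{ if }\int^\infty|q|^{-\frac{2n-1}{2n}}dx<\infty .
\]
It cannot give more, because at most two roots of $(-1)^n\xi^{2n}+q=0$ are purely imaginary. In the other direction, many criteria ensure $d(q)=n$, among them the bound $q\ge-Cx^{2n/(2n-1)}$ for large $x$; see \cite{Sears} for $n=1$ and \cite{Atkinson,Hinton,Naimark} for higher orders. Oscillating potentials were used in the second order case in \cite{AEM,ET}. We know of no earlier example of \eqref{eq:two} with $n+1<d(q)<2n$.

We shall answer both parts of the question. Let $Q$ be a positive non-decreasing function on $[0,\infty)$. Theorems \ref{thm:two} and \ref{thm:lp} together give
\begin{equation}\label{eq:main}
\big\{d(q):\ q\in C^\infty,\ |q|\le Q\big\}=
\begin{cases}
\{n\}&\text{if }\int_0^\infty Q^{-\frac{2n-1}{2n}}dx=\infty,\\[4pt]
\{n,n+1,\dots,2n\}&\text{if }\int_0^\infty Q^{-\frac{2n-1}{2n}}dx<\infty.
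\end{cases}
\end{equation}
The first line is a criterion of classical type, and the second is our main result. There is thus no hierarchy of growth rates: all the indices appear at the same threshold. In Theorem \ref{thm:general} we prove that, for arbitrary fixed $p_0,\dots,p_n,w$, every value in \eqref{eq:range} is attained by a smooth $q$. This contains Glazman's theorem.

The difficulty is that one scalar function has to govern all $2n$ solutions at once. We overcome it in three steps.
\begin{itemize}
\item[1.] A single solution can be steered between any two non-zero Cauchy data, see Lemma \ref{lem:steer}.
\item[2.] A concentrated potential acts as a symplectic transvection, and by the first step its direction can be chosen freely. Hence the transfer matrix can be any element of $\Sp$, see Theorem \ref{thm:onto}.
\item[3.] On a sequence of shrinking intervals we prescribe, in rescaled variables, a transfer matrix with exactly $n-k$ expanding directions. This gives the index $n+k$, see Proposition \ref{prop:partition}.
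\end{itemize}
Control theory was applied to quasi-differential equations by Everitt and Markus \cite{EM}. The passage from the first step to the second is an instance of a principle of San Martin \cite{SanMartin}: a subsemigroup with interior of a non-compact simple Lie group with finite center is the whole group once it is transitive on a flag manifold. We give a direct proof, which also provides the uniformity we need. The third step ends with a discrete form of Levinson's asymptotic theorem, cf.\ \cite{BL}, which we also prove directly.

The paper is arranged as follows. Section \ref{sec:ham} contains the Hamiltonian form of the equation and its scaling. The range of the transfer matrix is determined in Section \ref{sec:transfer}. The potentials are constructed in Section \ref{sec:real}, and the growth condition is shown to be optimal in Section \ref{sec:opt}. Section \ref{sec:per} gives an application to periodic operators.

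\section{Hamiltonian form of the equation}\label{sec:ham}

In this section, we fix the notation and record how the equation changes when a short interval is stretched to unit length.

Write $z=(u,v)$ with $u,v\in\C^n$, and let $|z|$ be the Euclidean norm. With $u_1=y$ and $V=q-\lambda w$, equation \eqref{eq:general} means
\begin{equation}\label{eq:system}
\begin{aligned}
u_j'&=u_{j+1}\quad(1\le j<n),& u_n'&=v_n/p_n,\\
v_j'&=p_{j-1}u_j-v_{j-1}\quad(1<j\le n),& v_1'&=(p_0+V)u_1 .
\end{aligned}
\end{equation}
For real $V$ this is a linear Hamiltonian system, so it preserves the form
\[
\omega(z,\tilde z)=u\cdot\tilde v-v\cdot\tilde u .
\]

For continuous real coefficients $\pi=(\pi_0,\dots,\pi_n)$ and a continuous $V$ on $[0,1]$, let $M[\pi,V](t)$ be the fundamental matrix of \eqref{eq:system} with $p_j=\pi_j$ and initial value $I$ at $t=0$. It lies in $\Sp$ when $V$ is real. We call $\pi$ {\it $\delta$-close} if
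\[
|\pi_n-1|\le\delta,\qquad |\pi_j|\le\delta\quad(0\le j<n)\qquad\text{on }[0,1].
\]
By Gronwall's inequality, if $\pi,\tilde\pi$ are $\frac12$-close and $|V|,|\tilde V|\le R$, then
\begin{equation}\label{eq:gronwall}
\sup_{t}\big\|M[\pi,V](t)-M[\tilde\pi,\tilde V](t)\big\|\le C_{n,R}\big(\|\pi-\tilde\pi\|_\infty+\|V-\tilde V\|_\infty\big).
\end{equation}
For $\pi=(0,\dots,0,1)$ we write $M_V$ instead of $M[\pi,V]$. The system is then the {\it model equation}
\begin{equation}\label{eq:model}
(-1)^ny^{(2n)}+Vy=0,
\end{equation}
with $u_j=y^{(j-1)}$ and $v_j=(-1)^{n-j}y^{(2n-j)}$.

For $h,P>0$, let $D(h,P)$ be the diagonal matrix which multiplies $u_j$ by $P^{1/2}h^{j-n-1/2}$ and $v_j$ by the reciprocal of this number. It is symplectic. The next lemma follows by substitution.

\begin{lemma}\label{lem:scale}
Let $z$ solve \eqref{eq:system} on $[x,x+h]$. Then $\hat z(t)=D(h,P)z(x+ht)$ solves \eqref{eq:system} on $[0,1]$ with coefficients and potential
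\[
\pi_j(t)=\frac{h^{2(n-j)}}{P}\,p_j(x+ht),\qquad \hat V(t)=\frac{h^{2n}}{P}\,V(x+ht).
\]
Moreover,
\[
\int_x^{x+h}w|y|^2=\frac{h^{2n}}{P}\int_0^1w(x+ht)\,|\hat u_1(t)|^2dt .
\]
\end{lemma}

\begin{lemma}\label{lem:observe}
There are $\delta_0\in(0,\frac12]$ and $c_0>0$, depending only on $n$, with the following property. If $\pi$ is $\delta_0$-close and $|V|\le\delta_0$ on $[0,\frac12]$, then every solution satisfies
\[
\int_0^{1/2}|u_1|^2dt\ge c_0|z(0)|^2 .
\]
\end{lemma}

\begin{proof}
For \eqref{eq:model} with $V=0$, the function $u_1$ is the polynomial of degree less than $2n$ with Cauchy data $z(0)$. The inequality then holds by the equivalence of norms on $\C^{2n}$. It persists, with a smaller constant, by \eqref{eq:gronwall} applied on $[0,\frac12]$.
\end{proof}

\section{Range of the transfer matrix}\label{sec:transfer}

In this section, we show that the transfer matrix can be prescribed by a choice of the potential. All potentials here are real.

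\begin{theorem}\label{thm:onto}
Let $\mathcal K\subset\Sp$ be compact. There exist $\delta,C>0$ such that, for every $\delta$-close $\pi$ and every $g\in\mathcal K$, there is $V\in C_c^\infty(\frac12,1)$ with
\[
|V|\le C,\qquad M[\pi,V](1)=g .
\]
In particular, $V\mapsto M_V(1)$ maps $C_c^\infty(\frac12,1)$ onto $\Sp$.
\end{theorem}

The proof rests on three lemmas. The first deals with one solution.

\begin{lemma}\label{lem:steer}
Let $\alpha<\beta$ and $z_0,z_1\in\R^{2n}\setminus\{0\}$. There is $V\in C_c^\infty(\alpha,\beta)$ such that the solution of \eqref{eq:model} with $z(\alpha)=z_0$ satisfies $z(\beta)=z_1$.
\end{lemma}

\begin{proof}
Let $y_0$ and $y_1$ be the polynomials of degree less than $2n$ with Cauchy data $z_0$ at $\alpha$ and $z_1$ at $\beta$, respectively. Neither is identically zero, so there are $\alpha<\alpha'<\beta'<\beta$ with $y_0(\alpha')\ne0$ and $y_1(\beta')\ne0$. Choose a smooth real function $y$ such that:
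\begin{itemize}
\item $y=y_0$ near $[\alpha,\alpha']$ and $y=y_1$ near $[\beta',\beta]$;
\item on $[\alpha',\beta']$, either $y$ has no zero, or it has one zero and is affine near it.
\end{itemize}
The first alternative is available if $y_0(\alpha')$ and $y_1(\beta')$ have the same sign, and the second otherwise. The support of $y^{(2n)}$ is a compact subset of $(\alpha',\beta')$ on which $y$ does not vanish. Hence $V=(-1)^{n+1}y^{(2n)}/y$, extended by zero off this support, is smooth, and $y$ solves \eqref{eq:model}.
\end{proof}

For $c\in\R^{2n}$ and $s\in\R$, put
\[
B_cz=\omega(z,c)\,c,\qquad T_c(s)=e^{sB_c}=I+sB_c .
\]
The matrices $T_c(s)$ are the symplectic transvections. We have
\begin{equation}\label{eq:conj}
g^{-1}B_c\,g=B_{g^{-1}c},\qquad g\in\Sp .
\end{equation}
We need one list of directions which serves for the whole group. Factorizations of this kind are well known; see \cite{JTZ} for one with few factors.

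\begin{lemma}\label{lem:list}
There exist $c_1,\dots,c_N\in\R^{2n}\setminus\{0\}$ such that the map
\[
F:\R^N\to\Sp,\qquad F(s)=T_{c_N}(s_N)\cdots T_{c_1}(s_1),
\]
takes every value at some point where it is a submersion.
\end{lemma}

\begin{proof}
For a real symmetric $n\times n$ matrix $S$, let
\[
U(S)=\begin{pmatrix}I&S\\0&I\end{pmatrix},\qquad L(S)=\begin{pmatrix}I&0\\S&I\end{pmatrix}.
\]
{\bf Claim}: every $g\in\Sp$ is a product of a bounded number of such matrices.

Let $X$ and $Y$ be the upper and lower left blocks of $g$. Since $X^TY$ is symmetric,
\[
(X+iY)^*(X+iY)=X^TX+Y^TY>0 .
\]
So the polynomial $\det(X+tY)$ is not identically zero, and $A=X+tY$ is invertible for some real $t$. This $A$ is the upper left block of $U(tI)g$. Block elimination gives
\[
U(tI)g=L(S_1)\operatorname{diag}(A,A^{-T})\,U(S_2)
\]
with $S_1,S_2$ symmetric. By the polar decomposition, and because an orthogonal matrix is a product of at most $n$ reflections, $A$ is a product of at most $n+1$ invertible symmetric matrices. For each such matrix $S$,
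\[
W(S):=U(S)L(-S^{-1})U(S)=\begin{pmatrix}0&S\\-S^{-1}&0\end{pmatrix},\qquad
W(S)W(-I)=\operatorname{diag}(S,S^{-1}).
\]
The claim follows. After inserting identity factors, we may assume that the factors alternate between $U$ and $L$ and that their number does not depend on $g$.

For $e\in\R^n$ we have $T_{(0,e)}(s)=L(s\,ee^T)$ and $T_{(e,0)}(s)=U(-s\,ee^T)$. The symmetric matrices are spanned by finitely many matrices $ee^T$, and $U$ and $L$ turn sums into products. Thus there is a fixed list of directions for which the product map $F_1$ is onto.

The Lie algebra of $\Sp$ is spanned by finitely many $B_c$, again because the matrices $cc^T$ span the symmetric $2n\times2n$ matrices. Let $F_2$ be the product map for these directions. Then $F_2(0)=I$, and $F_2$ is a submersion at $0$. The map $F(s',s'')=F_1(s')F_2(s'')$ is therefore a submersion at each point $(s',0)$, and its values at these points exhaust the group.
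\end{proof}

\begin{lemma}\label{lem:approx}
There exist $\gamma\in\Sp$ and potentials $V_{s,\varepsilon}\in C_c^\infty(\frac12,1)$, defined for $s\in\R^N$ and small $\varepsilon>0$ and affine in $s$, such that
\[
\lim_{\varepsilon\to0^+}M_{V_{s,\varepsilon}}(1)=\gamma F(s)
\]
uniformly for $s$ in bounded sets.
\end{lemma}

\begin{proof}
Let $c_*\in\R^{2n}$ be the unit vector of the coordinate $v_1$. Then $\omega(z,c_*)=u_1$, so the potential enters \eqref{eq:system} through the term $VB_{c_*}z$.

Fix $\frac12=t_0<t_1<\dots<t_N<1$. We define $V_0$ successively on the intervals $(t_{j-1},t_j)$, and put $V_0=0$ elsewhere. Once $V_0$ is known up to $t_{j-1}$, Lemma \ref{lem:steer} provides a potential in $C_c^\infty(t_{j-1},t_j)$ which steers the non-zero vector $M_{V_0}(t_{j-1})c_j$ to $c_*$. Thus the continuous curve $c(t)=M_{V_0}(t)^{-1}c_*$ satisfies
\[
c(t_j)=c_j,\qquad 1\le j\le N .
\]
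Let $\gamma=M_{V_0}(1)$. Choose $0\le\varphi_\varepsilon\in C_c^\infty(-\varepsilon,\varepsilon)$ with integral one, and set
\[
V_{s,\varepsilon}(t)=V_0(t)+\sum_{j=1}^Ns_j\varphi_\varepsilon(t-t_j).
\]
Write $M_{V_{s,\varepsilon}}=M_{V_0}R$. By \eqref{eq:conj},
\[
R'=\sum_{j=1}^Ns_j\varphi_\varepsilon(t-t_j)B_{c(t)}R,\qquad R(0)=I .
\]
So $R$ is constant between the intervals $[t_j-\varepsilon,t_j+\varepsilon]$. If $B_{c(t)}$ is replaced by $B_{c_j}$ on the $j$-th of them, the propagator across it is exactly $T_{c_j}(s_j)$. The $L^1$-norm of this change of the coefficient matrix tends to zero with $\varepsilon$, while the $L^1$-norm of the coefficient matrix stays bounded. Gronwall's inequality gives $R(1)\to F(s)$, uniformly for bounded $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onto}]
Fix $g_0\in\mathcal K$. Let $m=\dim\Sp$, and let $\mathcal B$ be the closed unit ball of $\R^m$. By Lemma \ref{lem:list}, the map $\gamma F$ has a continuous local section near $g_0$. Hence there are a chart $\psi$ with $\psi(g_0)=0$, whose image contains a neighborhood of $\mathcal B$, and a continuous map $\sigma:\mathcal B\to\R^N$, such that
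\[
\psi\big(\gamma F(\sigma(\xi))\big)=\xi,\qquad \xi\in\mathcal B .
\]
Using Lemma \ref{lem:approx}, first fix a small $\varepsilon$. The potentials $V_{\sigma(\xi),\varepsilon}$ are then uniformly bounded. Using \eqref{eq:gronwall}, next fix a small $\delta$. In this way we ensure that, for every $\delta$-close $\pi$, the map
\[
G(\xi)=\psi\big(M[\pi,V_{\sigma(\xi),\varepsilon}](1)\big)
\]
is defined and continuous on $\mathcal B$, and that $|G(\xi)-\xi|\le\frac12$.

For $|\eta|\le\frac12$, the map $\xi\mapsto\xi-G(\xi)+\eta$ sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, at which $G(\xi)=\eta$. This proves the assertion for all $g$ in the neighborhood $\psi^{-1}(\{|\eta|<\frac12\})$ of $g_0$. Finitely many such neighborhoods cover $\mathcal K$, and we take the smallest $\delta$ and the largest bound for the potentials.
\end{proof}

\section{Realization of all deficiency indices}\label{sec:real}

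In this section, we prove the two existence theorems.

\begin{theorem}\label{thm:two}
Let $Q$ be positive and non-decreasing on $[0,\infty)$, and suppose that
\[
\int_0^\infty Q(x)^{-\frac{2n-1}{2n}}dx<\infty .
\]
Then for each $k\in\{0,1,\dots,n\}$ there is a real $q\in C^\infty[0,\infty)$ with $|q|\le Q$ such that \eqref{eq:two} has deficiency index $n+k$.
\end{theorem}

\begin{theorem}\label{thm:general}
Let $p_0,\dots,p_n,w$ satisfy Hypothesis 1. Then for each $k\in\{0,1,\dots,n\}$ there is a real $q\in C^\infty[a,b)$ such that \eqref{eq:general} has deficiency index $n+k$.
\end{theorem}

Both will follow from Proposition \ref{prop:partition} by a choice of partition. Put $\mu=2^{n+2}$. Let $\mathcal K$ be the compact set of diagonal symplectic matrices whose diagonal entries lie in $[2^{-n}\mu^{-1},2^n\mu]$. Let $\delta_*$ and $C_*$ be the constants of Theorem \ref{thm:onto} for this set, with $\delta_*$ decreased so that $\delta_*\le\delta_0$. They depend only on $n$.

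\begin{definition}\label{def:adm}
Let $a=x_0<x_1<\cdots$ with $x_j\to b$, and write
\[
I_j=[x_j,x_{j+1}],\quad h_j=x_{j+1}-x_j,\quad P_j=p_n(x_j),\quad \varepsilon_j=h_j^{2n}w(x_j)/P_j .
\]
The partition is called admissible if:
\begin{itemize}
\item[{\rm(a)}] $\frac12\le h_{j+1}/h_j\le2$ for all $j$;
\item[{\rm(b)}] for all $j$, all $x\in I_j$ and $0\le i<n$,
\[
\frac12\le\frac{w(x)}{w(x_j)}\le2,\qquad \Big|\frac{p_n(x)}{P_j}-1\Big|\le\delta_*,\qquad \frac{h_j^{2(n-i)}|p_i(x)|}{P_j}\le\delta_*;
\]
\item[{\rm(c)}] $\sum_j\varepsilon_j<\infty$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:partition}
Given an admissible partition and $k\in\{0,\dots,n\}$, there is a real $q\in C^\infty[a,b)$ with
\begin{equation}\label{eq:qbound}
|q|\le C_*P_jh_j^{-2n}\qquad\text{on }I_j
\end{equation}
such that, for every $\lambda\in\C$, the solutions of \eqref{eq:general} in $L^2_w(a,b)$ form a space of dimension $n+k$.
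\end{proposition}

\begin{proof}
We divide the proof into four steps.

\medskip
\noindent{\bf Step 1.} {\it Definition of $q$.} Let $\Lambda$ be the diagonal symplectic matrix which fixes $u_i$ and $v_i$ for $i\le k$, and which multiplies $u_i$ by $\mu$ and $v_i$ by $\mu^{-1}$ for $i>k$. Put $D_j=D(h_j,P_j)$. By (a) and (b), the ratios $h_{j+1}/h_j$ and $P_{j+1}/P_j$ lie in $[\frac12,2]$. Hence the diagonal entries of $D_jD_{j+1}^{-1}$ lie in $[2^{-n},2^n]$, and
\[
D_jD_{j+1}^{-1}\Lambda\in\mathcal K .
\]
Let $\pi^{(j)}$ be the coefficients obtained from Lemma \ref{lem:scale} on $I_j$ with $P=P_j$. They are $\delta_*$-close by (b). Theorem \ref{thm:onto} gives $V_j\in C_c^\infty(\frac12,1)$ with $|V_j|\le C_*$ and
\begin{equation}\label{eq:prescribed}
M[\pi^{(j)},V_j](1)=D_jD_{j+1}^{-1}\Lambda .
\end{equation}
Define
\[
q(x_j+h_jt)=P_jh_j^{-2n}V_j(t),\qquad 0\le t\le1 .
\]
Then $q$ is smooth, since it vanishes near every $x_j$, and \eqref{eq:qbound} holds.

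\medskip
\noindent{\bf Step 2.} {\it Reduction to a recursion.} Fix $\lambda\in\C$; constants may now depend on $\lambda$ and on the partition. For a solution $z$, put $\zeta_j=D_jz(x_j)$. For each $j$, the map $z\mapsto\zeta_j$ is an isomorphism of the solution space onto $\C^{2n}$.

The rescaled potential on $I_j$ differs from $V_j$ by at most $2|\lambda|\varepsilon_j$. So \eqref{eq:gronwall}, \eqref{eq:prescribed} and (c) give
\begin{equation}\label{eq:rec}
\zeta_{j+1}=(\Lambda+E_j)\zeta_j,\qquad e_j:=\|E_j\|\le C\varepsilon_j .
\end{equation}
Choose $j_0$ such that $e_j\le\frac12$ and $2|\lambda|\varepsilon_j\le\delta_0$ for $j\ge j_0$. Since $V_j=0$ on $[0,\frac12]$, Lemmas \ref{lem:scale} and \ref{lem:observe} and Gronwall's inequality yield
\[
\frac{c_0}{2}\,\varepsilon_j|\zeta_j|^2\le\int_{I_j}w|y|^2\le C\varepsilon_j|\zeta_j|^2,\qquad j\ge j_0 .
\]
Therefore
\begin{equation}\label{eq:crit}
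y\in L^2_w(a,b)\iff\sum_j\varepsilon_j|\zeta_j|^2<\infty .
\end{equation}

\medskip
\noindent{\bf Step 3.} {\it The dimension is at most $n+k$.} Write $\zeta=(\xi,\eta)$, where $\xi\in\C^{n-k}$ consists of the coordinates $u_{k+1},\dots,u_n$ and $\eta\in\C^{n+k}$ of the remaining ones. Then $\Lambda$ multiplies $\xi$ by $\mu$ and does not increase $|\eta|$. Let
\[
\mathcal C=\{\zeta:|\eta|\le|\xi|\}.
\]
If $j\ge j_0$ and $\zeta_j\in\mathcal C$, then $|\zeta_j|\le2|\xi_j|$, and \eqref{eq:rec} gives
\[
|\xi_{j+1}|\ge(\mu-1)|\xi_j|\ge2^{n+1}|\xi_j|,\qquad |\eta_{j+1}|\le2|\xi_j|\le|\xi_{j+1}| .
\]
Thus a solution which is in $\mathcal C$ at some step $j\ge j_0$ remains in $\mathcal C$.

By (a) and (b), $\varepsilon_{j+1}\ge2^{-2n-2}\varepsilon_j$. Hence $\varepsilon_j|\xi_j|^2$ is non-decreasing along such a solution. By \eqref{eq:crit}, no non-zero solution with $\eta_{j_0}=0$ lies in $L^2_w$. The solutions with $\eta_{j_0}=0$ form a space of dimension $n-k$, which proves the upper bound.

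\medskip
\noindent{\bf Step 4.} {\it The dimension is at least $n+k$.} For $J>j_0$, let $X_J$ be the space of solutions with $\xi_J=0$. It has dimension $n+k$. A non-zero element of $X_J$ has $\zeta_J\notin\mathcal C$. By Step 3, it then has $\zeta_j\notin\mathcal C$ for all $j_0\le j\le J$. For these $j$ we get $|\zeta_j|\le2|\eta_j|$, and so $|\eta_{j+1}|\le(1+2e_j)|\eta_j|$. Consequently
\begin{equation}\label{eq:bounded}
|\zeta_j|\le 2\prod_{i\ge j_0}(1+2e_i)\,|\zeta_{j_0}|,\qquad j_0\le j\le J,
\end{equation}
and the product is finite by (c).

The Grassmannian of $(n+k)$-dimensional subspaces of the solution space is compact. So a subsequence of $(X_J)$ converges to a subspace $X$ of dimension $n+k$. Each element of $X$ is a limit of elements of these $X_J$, and therefore satisfies \eqref{eq:bounded} for all $j\ge j_0$. By (c) and \eqref{eq:crit}, $X\subset L^2_w$. The proof is finished.
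\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The function $\rho=(C_*/Q)^{1/(2n)}$ is positive and non-increasing, and $\int_0^\infty\rho^{2n-1}<\infty$. Define
\[
x_0=0,\quad h_0=\rho(0),\qquad x_{j+1}=x_j+h_j,\quad h_{j+1}=\max\{\rho(x_{j+1}),\,h_j/2\}.
\]
Then $h_j\ge\rho(x_j)\ge\rho(x_{j+1})$, so $\frac12\le h_{j+1}/h_j\le1$. Also $x_j\to\infty$, because $\rho$ is bounded away from zero on bounded intervals. Condition (b) is trivial for \eqref{eq:two}, and $\varepsilon_j=h_j^{2n}$.

If $h_{j+1}=\rho(x_{j+1})$, then
\[
h_{j+1}^{2n}\le h_j\,\rho(x_{j+1})^{2n-1}\le\int_{I_j}\rho^{2n-1}.
\]
Hence in both cases
\[
h_{j+1}^{2n}\le2^{-2n}h_j^{2n}+\int_{I_j}\rho^{2n-1},
\]
and summation gives (c). So the partition is admissible. The potential from Proposition \ref{prop:partition} has index $n+k$, and for $x\in I_j$,
\[
|q(x)|\le C_*h_j^{-2n}\le C_*\rho(x_j)^{-2n}=Q(x_j)\le Q(x).\qedhere
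\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We only have to find an admissible partition. For $x\in[a,b)$, let $r(x)$ be the supremum of the numbers $0<h\le\min\{1,(b-x)/2\}$ such that the inequalities in (b) hold with $x_j=x$ and $h_j=h$, and
\begin{equation}\label{eq:small}
h^{2n-1}w(x)/p_n(x)\le e^{a-x}.
\end{equation}
These conditions are preserved when $h$ decreases. By Hypothesis 1, $r$ is bounded away from zero on compact subsets of $[a,b)$. Therefore
\[
h(x)=\tfrac12\inf_{x'\in[a,b)}\big(r(x')+|x-x'|\big)
\]
is positive. It is also $\frac12$-Lipschitz and at most $r(x)/2$.

Put $x_0=a$ and $x_{j+1}=x_j+h(x_j)$. Then $x_j\to b$, and (b) holds. The Lipschitz bound gives $|h_{j+1}-h_j|\le h_j/2$, which implies (a). Finally, by \eqref{eq:small} and $h_j\le1$,
\[
\sum_j\varepsilon_j\le\sum_jh_je^{a-x_j}\le e\int_a^be^{a-x}dx<\infty.\qedhere
\]
\end{proof}

\begin{remark}
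Theorem \ref{thm:general} shows that no condition on $p_1,\dots,p_n$ and $w$ alone can exclude any of the values in \eqref{eq:range}.
\end{remark}

\begin{remark}
The construction gives no control of the sign of $q$, nor of a lower bound for the operator. We do not determine which indices occur under either of these additional restrictions.
\end{remark}

\section{Optimality of the growth condition}\label{sec:opt}

In this section, we prove the first line of \eqref{eq:main}. The statement and the cut-off method belong to the classical theory \cite{Atkinson,Hinton,Sears}. We include a proof because we assume nothing on $Q$ except monotonicity.

\begin{theorem}\label{thm:lp}
Let $Q$ be positive and non-decreasing on $[0,\infty)$, and suppose that
\[
\int_0^\infty Q(x)^{-\frac{2n-1}{2n}}dx=\infty .
\]
If $q$ is real and continuous and $q\ge-Q$, then \eqref{eq:two} has deficiency index $n$.
\end{theorem}

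Replacing $Q$ by $\max\{Q,1\}$ preserves the assumptions, so we take $Q\ge1$. For integers $m\ge1$ put $K_m=Q(m+2)^{1/(2n)}$. Below, the constants do not depend on $m$.

\begin{lemma}\label{lem:local}
If $q\ge-Q$ and $y$ solves \eqref{eq:two} with $\lambda=i$, then
\[
\|y^{(j)}\|_{L^2(m,m+1)}\le CK_m^{\,j}\,\|y\|_{L^2(m-1,m+2)},\qquad 0\le j\le n .
\]
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty(m-1,m+2)$ with $0\le\phi\le1$ and $\phi=1$ on $[m,m+1]$, a translate of one fixed function. Set
\[
\beta_0=\|y\|_{L^2(m-1,m+2)},\qquad \beta_j=K_m^{-j}\|\phi^jy^{(j)}\|_{L^2}\quad(1\le j\le n).
\]
Multiply the equation by $\phi^{2n}\bar y$, integrate by parts $n$ times and take real parts. Since $|(\phi^{2n})^{(l)}|\le C\phi^{2n-l}$, $-q\le K_m^{2n}$ on the support of $\phi$, and $K_m\ge1$, we get
\begin{equation}\label{eq:energy}
\beta_n^2\le\beta_0^2+C\beta_n\sum_{j<n}\beta_j .
\end{equation}
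One integration by parts in $\int\phi^{2j}|y^{(j)}|^2$ gives
\[
\beta_j^2\le\beta_{j-1}\beta_{j+1}+C\beta_{j-1}\beta_j,\qquad 1\le j<n .
\]
By Young's inequality, $\beta_j\le\theta\beta_{j+1}+C_\theta\beta_{j-1}$ for every $\theta>0$. Induction on $j$, with absorption of a small multiple of $\beta_j$, turns this into
\[
\beta_j\le\theta\beta_{j+1}+C_\theta\beta_0,\qquad 0\le j<n,
\]
again for every $\theta>0$. Hence $\sum_{j<n}\beta_j\le\theta\beta_n+C_\theta\beta_0$. Inserting this in \eqref{eq:energy} with $\theta$ small, we obtain $\beta_n\le C\beta_0$, and then $\beta_j\le C\beta_0$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lp}]
Suppose that $d(q)>n$. Then \eqref{eq:two} with $\lambda=i$ has a non-zero solution $y\in L^2$ with
\[
y(0)=\dots=y^{(n-1)}(0)=0 .
\]
Let $\chi_m(x)=\chi(x-m)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Multiply the equation by $\chi_m\bar y$ and integrate by parts; there are no boundary terms. Taking imaginary parts gives
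\[
\int_0^\infty\chi_m|y|^2=\operatorname{Im}\sum_{l=1}^n\binom nl\int_m^{m+1}\chi_m^{(l)}\,y^{(n)}\,\overline{y^{(n-l)}} .
\]
By Lemma \ref{lem:local},
\[
0<\int_0^1|y|^2\le CK_m^{2n-1}\int_{m-1}^{m+2}|y|^2,\qquad m\ge1 .
\]
Divide by $K_m^{2n-1}$ and sum over $m$. As $y\in L^2$, the series $\sum_mQ(m+2)^{-(2n-1)/(2n)}$ converges. Since $Q$ is monotone, this contradicts the assumption. Together with \eqref{eq:range}, we conclude that $d(q)=n$.
\end{proof}

\begin{corollary}
Let $\alpha\ge0$. Among the smooth real potentials with $|q(x)|\le(1+x)^\alpha$, only the index $n$ occurs if $\alpha\le\frac{2n}{2n-1}$, and every index from $n$ to $2n$ occurs if $\alpha>\frac{2n}{2n-1}$.
\end{corollary}

\section{Multiplicity of the spectrum for periodic potentials}\label{sec:per}

In this section, we apply Theorem \ref{thm:onto} to the operator
\[
H=(-1)^n\frac{d^{2n}}{dx^{2n}}+V\qquad\text{in }L^2(\R),
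\]
where $V$ is real and $1$-periodic. The Floquet multipliers at $\lambda$ are the eigenvalues of $M_{V-\lambda}(1)$. By Floquet theory, the spectrum of $H$ is absolutely continuous, and its multiplicity at almost every real $\lambda$ is the number of multipliers on the unit circle; see \cite[Section 12]{Weidmann}. For $V=0$ the multiplicity is two. Badanin and Korotyaev \cite{BK} found an interval of multiplicity four for $n=2$ and small potentials. We show that nothing but the order limits the multiplicity.

\begin{theorem}
For each $k\in\{1,\dots,n\}$ there is a smooth real $1$-periodic $V$ such that the spectrum of $H$ contains a neighborhood of $0$ and has multiplicity $2k$ there.
\end{theorem}

\begin{proof}
Let $g\in\Sp$ act on the plane $(u_j,v_j)$ as the rotation by an angle $\theta_j$ for $j\le k$, where $0<\theta_1<\dots<\theta_k<\pi$, and as $\operatorname{diag}(2,\frac12)$ for $j>k$. By Theorem \ref{thm:onto}, there is $V\in C_c^\infty(\frac12,1)$ with $M_V(1)=g$. Extend $V$ periodically.

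For real $\lambda$, the matrix $M_{V-\lambda}(1)$ is real and symplectic, so its spectrum is invariant under $\nu\mapsto1/\bar\nu$. The $2k$ simple multipliers $e^{\pm i\theta_j}$ therefore stay on the unit circle for real $\lambda$ near $0$. The other multipliers stay off it by continuity.
\end{proof}

\end{document}
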